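\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\capa}{\mathrm{cap}}
\newcommand{\De}{\mathrm{d}}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\scrL}{\mathscr L}
\newcommand{\scrM}{\mathscr M}
\newcommand{\sfh}{\mathsf h}
\newcommand{\bfe}{\mathbf e}
\newcommand{\ou}{\overline u}
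\newcommand{\step}[1]{\medskip\noindent\textbf{#1.}\ }

\begin{document}

\title[Entropic repulsion without solidification]{Entropic repulsion for random
interlacements conditioned on disconnection: a proof without solidification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider random interlacements on $\bbZ^d$, $d\ge3$, at a level where the vacant set
percolates strongly, and the event that they separate the blow-up of a compact set $A$ from
the boundary of a surrounding box. Chiarini and Nitzschner proved that this event carries an
additional exponential cost when the occupation-time profile stays away from an explicit
function of the harmonic potential of $A$. We give a short proof of their theorem, with an
additional cost that does not depend on the level. No solidification estimate is needed.
Instead, we bound the probability of an event through the Dirichlet energy of the square root
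of the conditional mean of the occupation times, and we truncate this function on the inner
side of the disconnecting interface. The uniformity in the level also yields entropic
repulsion for the simple random walk conditioned on disconnection.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The vacant set of random interlacements \cite{Szn10} is a dependent percolation model which
describes the local picture left by a long simple random walk. Its correlations decay slowly,
and in the percolative phase the cost of isolating a macroscopic body is therefore governed by
a capacity rather than by a surface tension. Chiarini and Nitzschner \cite{CN20} identified
how the interlacements pay this cost: their occupation times are pushed up to a deterministic
profile, built from the harmonic potential of the body. The purpose of this article is to give
a short proof of that theorem.

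The lower bound on the probability of disconnection is due to Li and Sznitman \cite{LS14}. The
upper bound was found by Sznitman \cite{Szn17} for a box, and by Nitzschner and Sznitman
\cite{NS20} for a general compact set, by means of their `solidification estimates' for porous
interfaces. These estimates are the backbone of \cite{CN20} and of its counterpart
\cite{CN20b} for the Gaussian free field, and they, or the resonance sets behind them, remain
in use in later work such as \cite{Szn23,CMN26}. The argument below does without them.

\medskip

Let us state the results precisely. Let $d\ge3$, and write $\cI^u$ for continuous-time random
interlacements on $\bbZ^d$ at level $u>0$, $\cV^u=\bbZ^d\setminus\cI^u$ for the vacant set,
$(L_{x,u})_{x\in\bbZ^d}$ for the occupation times and $\bbP$ for the underlying probability.
The critical levels for strong percolation, percolation and strong non-percolation of $\cV^u$
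are denoted by $0<\ou\le u_*\le u_{**}<\infty$, see (2.3), (0.1) and (0.2) in \cite{Szn17}.
They are now known to be equal, by \cite[Theorem~1.2 and (1.21)]{DGRST}, but our main result
does not use this.

Throughout, $M>0$ is fixed and $A\subseteq(-M,M)^d$ is a compact set with non-empty interior
$\mathring A$. For $N\ge1$ we put $A_N=(NA)\cap\bbZ^d$ and
$S_N=\{x\in\bbZ^d:|x|_\infty=\lfloor MN\rfloor\}$, and we consider the \emph{disconnection
event}
\begin{equation}
\cD^u_N=\{\text{no nearest-neighbor path in $\cV^u$ joins $A_N$ to $S_N$}\}.
\end{equation}
With $\capa(\cdot)$ the Brownian capacity, the bounds of \cite{LS14} (in the form recalled in
\cite[(1.3)]{CN20}) and of \cite{NS20} read
\begin{align}
\liminf_N\frac1{N^{d-2}}\log\bbP[\cD^u_N]&\ge-\frac1d(\sqrt{u_{**}}-\sqrt u)^2\,\capa(A),
&&0<u<u_{**},\label{eq:lower}\\
\limsup_N\frac1{N^{d-2}}\log\bbP[\cD^u_N]&\le-\frac1d(\sqrt{\ou}-\sqrt u)^2\,
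\capa(\mathring A),&&0<u<\ou.\label{eq:upper}
\end{align}
The occupation-time profile and its expected shape under disconnection are
\begin{equation}\label{eq:profiles}
\scrL_{N,u}=\frac1{N^d}\sum_{x\in\bbZ^d}L_{x,u}\,\delta_{x/N}
\qquad\text{and}\qquad
\scrM^u=\big(\sqrt u+(\sqrt{\ou}-\sqrt u)\,\sfh_{\mathring A}\big)^2,
\end{equation}
where $\sfh_{\mathring A}$ is the harmonic potential of $\mathring A$. We compare them on a
cube $B_R=[-R,R]^d$, $R\ge M$, using a distance $d_R$ which combines the difference of the
masses with the $1$-Wasserstein distance, see \eqref{eq:dR}. Theorem~\ref{thm:main} asserts
that for $0<u<\ou$ and $\Delta>0$,
\begin{equation}\label{eq:intro}
\begin{split}
\limsup_N\frac1{N^{d-2}}\log\bbP\big[&d_R(\scrL_{N,u},\scrM^u)\ge\Delta;\,\cD^u_N\big]\\
&\le-\frac1d(\sqrt{\ou}-\sqrt u)^2\,\capa(\mathring A)-c_1(R,A)\,(\Delta\wedge1)^2 .
\end{split}
\end{equation}
This contains the main result of \cite{CN20}, Theorem~4.1 there, in which the last term is of
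order $\sqrt u$ as $u\to0$. The bound \eqref{eq:upper} is reproved along the way. Since our
last term does not depend on $u$, we can also let $u$ tend to $0$. This gives the same
statement for the simple random walk (Corollary~\ref{cor:walk}) and answers the question raised
at the end of Section~4 of \cite{CN20}.

\medskip

The difficulty in proving \eqref{eq:intro} comes from the interface that separates $A_N$ from
$S_N$. The occupation times along it are roughly $\ou$ or more, but it is random, it may be very
rough, and it has holes. In \cite{CN20} it is replaced by a sparse family of boxes, whose
capacity and harmonic potential are then analyzed. We never estimate the capacity of an
interface, and rely on two observations instead.

The first is that for \emph{every} event $E$ of positive probability, the function
$\varphi=\bbE[L_{\cdot,u}\,|\,E]^{1/2}$ has Dirichlet energy at most $-\log\bbP[E]$. Any
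linear constraint that $E$ imposes on the occupation times is inherited by $\varphi^2$, so a
single function accounts both for the interface and for the deviation of the profile. The second
is that raising $\varphi$ to a level slightly below $\sqrt{\ou}$ on the inner side of the
interface creates no energy, apart from jumps which come essentially from the holes. The holes
have total area $o(N^{d-1})$, so the jumps disappear in the scaling limit, in the sense of
distributions, however rough the interface is. The Dirichlet principle then gives
\eqref{eq:intro}. Besides solidification, this removes the need for the perturbation formulae,
the strong approximation by Brownian motion and the comparisons of capacities in \cite{CN20}.

Apart from standard facts collected in Section~\ref{sec:notation}, the proof takes one result
from the literature, namely Sznitman's estimate that bad boxes are rare
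(Proposition~\ref{prop:bad}). An estimate of the same kind is also an input of
\cite{NS20,CN20}. Several ideas are borrowed as well. The good boxes come from \cite{Szn17},
their exploration from \cite{NS20}, and the pair of scales $N^{1/(d-1)}$, $N^{2/d}$ from
\cite{Szn21}. The first observation is a non-asymptotic relative of the large deviation upper
bound in \cite{LS15}. Its proof combines the density of the tilted interlacements of
\cite{LS14} with the variational formula of Donsker and Varadhan \cite{DV75}, and evaluating
the rate at a conditional mean is in the spirit of Csisz\'ar \cite{Csi84}. That jump sets of
vanishing area leave a Sobolev function in the limit is a familiar principle in free
discontinuity problems \cite{Amb89,DCL89}. As in \cite{CN20b,CN20}, the additional cost comes
from the remainder in the Dirichlet principle.

\medskip

Section~\ref{sec:notation} fixes the notation and recalls the facts that we use.
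Section~\ref{sec:energy} proves the energy bound for conditioned occupation times, together
with a Poincar\'e-type inequality. Section~\ref{sec:push} states and proves
Theorem~\ref{thm:main} and its corollaries. Constants $c,c',\dots$ are positive and may change
at each occurrence, while $c_1,c_2$ are fixed. They depend only on $d$, unless other parameters
are displayed.

\section{Notation and known facts}\label{sec:notation}

In this section we recall what is needed about the random walk, Brownian capacity, random
interlacements and good boxes. We write $|\cdot|$ and $|\cdot|_\infty$ for the Euclidean and
supremum norms, $\bfe_1,\dots,\bfe_d$ for the canonical basis, $t_+=t\vee0$, and
$\langle f,f'\rangle_{\bbZ^d}=\sum_xf(x)f'(x)$. For a measure or a density $\nu$ on $\bbR^d$,
$\langle\nu,\eta\rangle$ is the integral of $\eta$ against $\nu$. The Lebesgue measure of
$B\subseteq\bbR^d$ is $|B|$.

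\medskip

Under $P_x$, $(X_t)_{t\ge0}$ is the simple random walk with unit jump rate started at $x$. Its
generator is $\Delta_{\bbZ^d}f(x)=\frac1{2d}\sum_{y\sim x}(f(y)-f(x))$, its Green function is
$g(x,y)\le c(1+|x-y|)^{2-d}$, and its Dirichlet form is
\begin{equation}
\cE_{\bbZ^d}(f,f')=\frac1{2d}\sum_{\{x,y\}}\big(f(x)-f(y)\big)\big(f'(x)-f'(y)\big),
\qquad\cE_{\bbZ^d}(f)=\cE_{\bbZ^d}(f,f),
\end{equation}
where each edge is counted once. It equals $\langle-\Delta_{\bbZ^d}f,f'\rangle_{\bbZ^d}$ if $f$
is constant outside a finite set or if $f'$ is finitely supported. We write $\cE_Q(f)$ when the
sum is restricted to the edges with both endpoints in $Q$. For a finite non-empty set
$D\subseteq\bbZ^d$, let $h_D(x)>0$ be the $P_x$-probability of visiting $D$. The equilibrium
measure $e_D=-\Delta_{\bbZ^d}h_D$ is carried by the inner boundary of $D$, its mass is
$\capa_{\bbZ^d}(D)$, and $\overline e_D=e_D/\capa_{\bbZ^d}(D)$. Capacity is increasing, and a
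cube of side $\ell$ has capacity between $c\ell^{d-2}$ and $c'\ell^{d-2}$, see \cite{Law91}.

\medskip

In the continuum we set $\cE(f)=\frac12\int|\nabla f|^2\,\De y$. We denote by $D^1$ the space of
locally integrable functions with $\cE(f)<\infty$ that vanish at infinity, in the sense that
$\{|f|>t\}$ has finite measure for all $t>0$. By the inequalities of Sobolev and H\"older,
\begin{equation}\label{eq:sobolev}
\|f\|^2_{L^2(B_R)}\le cR^2\,\cE(f),\qquad f\in D^1,
\end{equation}
and by Rellich's theorem a sequence in $D^1$ with bounded energy has a subsequence converging
in $L^2_{\mathrm{loc}}$ to an element of $D^1$, see \cite[Chapter~8]{LL01}. For $B$ bounded, and
open or closed, the harmonic potential $\sfh_B(y)$ is the probability that Brownian motion from
$y$ hits $B$ at a positive time. It belongs to $D^1$ and $\cE(\sfh_B)=\capa(B)$. The Dirichlet
principle says that $\sfh_{\mathring A}$ minimizes $\cE$ over the convex set of $f\in D^1$ with
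$f\ge1$ a.e.\ on $\mathring A$, see \cite[Theorems~2.1.5 and 4.3.3]{FOT}. Thus
$f-\sfh_{\mathring A}$ and $\sfh_{\mathring A}$ have a non-negative scalar product for such $f$,
and by scaling, for $b>0$,
\begin{equation}\label{eq:dirichlet}
\cE(f)\ge b^2\capa(\mathring A)+\cE(f-b\,\sfh_{\mathring A})
\qquad\text{if $f\in D^1$ and $f\ge b$ a.e.\ on $\mathring A$.}
\end{equation}

\medskip

Random interlacements are a Poisson cloud of doubly infinite trajectories with labels in
$\bbR_+$, see \cite{Szn10,DRS14}. The set $\cI^u$ is the trace of the trajectories with label at
most $u$, and $\cL_u(x)=L_{x,u}$ is the total time they spend at $x$. Those of them which visit
a finite set $Q$, observed from their first entrance in $Q$, form a Poisson process with
intensity $u\sum_xe_Q(x)P_x$. Consequently, if $V$ vanishes outside $Q$,
\begin{equation}\label{eq:poisson}
\bbE\big[e^{\langle V,\cL_u\rangle_{\bbZ^d}}\big]
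=\exp\Big\{u\sum_xe_Q(x)\Big(E_x\Big[e^{\int_0^\infty V(X_s)\,\De s}\Big]-1\Big)\Big\}.
\end{equation}
Expanding the Laplace transform to second order (see \cite[Theorem~2.1]{Szn12}), one has
\begin{equation}\label{eq:cov}
\bbE[L_{x,u}]=u,\qquad\mathrm{Cov}(L_{x,u},L_{y,u})=2u\,g(x,y).
\end{equation}

\medskip

We next recall the good boxes of \cite[(2.11)--(2.13)]{Szn17} (here and below we use the
numbering of the arXiv versions). Fix $\alpha>\beta>\gamma$ in $(0,\ou)$ and an integer
$K\ge100$. For an integer $L_0\ge1$ and $z\in L_0\bbZ^d$, consider the subsets of $\bbZ^d$
\[
C_z=z+[0,L_0)^d\ \subseteq\ D_z=z+[-3L_0,4L_0)^d\ \subseteq\ D'_z=z+[-KL_0+1,KL_0-1)^d.
\]
The word \emph{box} is reserved from now on for the sets $C_z$. Two boxes are neighbors if
$|z-z'|=L_0$. List the excursions from $D_z$ to the outer boundary of $D'_z$ made by the
trajectories of all labels, ordered by label and then by time. Let $\cV_z(t)$ be the set of
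points of $D_z$ which the first $\lfloor t\,\capa_{\bbZ^d}(D_z)\rfloor$ excursions do not visit.
The box $C_z$ is \emph{good} if the following three conditions hold, and \emph{bad} otherwise.
\begin{itemize}
\item[(a)] $C_z\cap\cV_z(\alpha)$ contains a connected set of $|\cdot|_\infty$-diameter at least
$L_0/10$.
\item[(b)] For each neighbor $C_{z'}$ of $C_z$, any two such sets in $C_z\cap\cV_z(\alpha)$ and
in $C_{z'}\cap\cV_{z'}(\alpha)$ are joined by a path in $\cV_z(\beta)$.
\item[(c)] The integrals over time of $e_{D_z}$ along the first
$\lfloor\beta\,\capa_{\bbZ^d}(D_z)\rfloor$ excursions add up to at least
$\gamma\,\capa_{\bbZ^d}(D_z)$.
\end{itemize}
The definition of $\ou$ enters this article only through the next statement, which is
\cite[Lemma~1.4]{Szn21} and is restated in \cite[Lemma~1.3]{Szn23}. It expresses that a box is
bad with super-polynomially small probability and that distant boxes decouple, see
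\cite[Sections~2, 4 and 5]{Szn17}.

\begin{prop}[Sznitman]\label{prop:bad}
If $K$ is large enough in terms of $\alpha,\beta,\gamma$, there is a non-negative function
$\rho$ tending to $0$ at infinity such that, with $L_0=\lfloor n^{1/(d-1)}\rfloor$,
\[
\lim_n\frac1{n^{d-2}}\log\bbP\big[\text{more than $\rho(L_0)\,n^{d-2}$ bad boxes intersect
$[-3n,3n]^d$}\big]=-\infty.
\]
\end{prop}

Given $u>0$, we call $C_z$ \emph{high} if
$\langle\overline e_{D_z},\cL_u\rangle_{\bbZ^d}\ge\gamma$, and \emph{open} if it is good and not
high. As in \cite[Section~6]{Szn17}, open boxes carry vacant paths:
\begin{equation}\label{eq:paths}
\text{the two end boxes of a path of neighboring open boxes are connected in $\cV^u$.}
\end{equation}
Indeed, the excursions with label at most $u$ form an initial segment of the list. If $C_z$ is
open, then by (c) this segment has fewer than $\lfloor\beta\,\capa_{\bbZ^d}(D_z)\rfloor$ terms,
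so that $\cV_z(\alpha)\subseteq\cV_z(\beta)\subseteq\cV^u$. One then chooses a set as in (a) in
each box of the path, and joins consecutive sets by (b).

\section{Dirichlet energy of conditioned occupation times}\label{sec:energy}

In this section we prove two inequalities. The first one bounds the probability of an arbitrary
event by means of a deterministic function, and it takes the place of the occupation-time
bounds of \cite{Szn17,CN20}.

\begin{lemma}\label{lem:energy}
Let $u>0$, let $E$ be an event with $\bbP[E]>0$, and set
$\varphi(x)=\bbE[L_{x,u}\,|\,E]^{1/2}$. Then $\varphi(x)\to\sqrt u$ as $|x|\to\infty$, and
\begin{equation}
\cE_{\bbZ^d}(\varphi)\le-\log\bbP[E].
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:cov}, the variables $Y_x=L_{x,u}-u$ are bounded in $L^2(\bbP)$, and
$\bbE[Y_xY_y]\to0$ as $|x|\to\infty$ for each $y$. Hence $\bbE[Y_xZ]\to0$ for all $Z$ in the
closed linear span of the $Y_y$, and by orthogonal projection for all $Z\in L^2(\bbP)$. The
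choice $Z=1_E$ gives the first claim.

Let $f$ be a positive function on $\bbZ^d$ that equals $\sqrt u$ outside a finite set, and put
$V=-\Delta_{\bbZ^d}f/f$. The process $f(X_t)\exp\{\int_0^tV(X_s)\,\De s\}$ is a positive
martingale under $P_x$, so transience and Fatou's lemma give
$E_x[\exp\{\int_0^\infty V(X_s)\,\De s\}]\le f(x)/\sqrt u$. Apply \eqref{eq:poisson} to a cube
$Q$ which contains the support of $V$ and on whose inner boundary $f=\sqrt u$. Together with
Jensen's inequality under $\bbP[\,\cdot\,|\,E]$, this yields
\[
1\ge\bbE\big[e^{\langle V,\cL_u\rangle_{\bbZ^d}}\big]
\ge\bbP[E]\,e^{\langle V,\varphi^2\rangle_{\bbZ^d}}.
\]
After summation by parts we obtain
\begin{equation}\label{eq:DV}
\cE_{\bbZ^d}(f,\varphi^2/f)\le-\log\bbP[E].
\end{equation}
It remains to let $f$ approach $\varphi$. For $0<\epsilon<1$ and $t\ge0$, let $T_\epsilon(t)>0$
be the median of $(1-\epsilon)t$, $\sqrt u$ and $t+\epsilon$. It equals $\sqrt u$ for $t$ near
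$\sqrt u$, so $f=T_\epsilon\circ\varphi$ is admissible. Both $T_\epsilon(t)$ and
$t^2/T_\epsilon(t)$ are medians of three non-decreasing functions of $t$, and both tend to $t$
as $\epsilon\to0$. Therefore every edge contributes a non-negative term to the left-hand side of
\eqref{eq:DV}, and this term converges to the corresponding term of $\cE_{\bbZ^d}(\varphi)$.
Fatou's lemma finishes the proof.
\end{proof}

The second inequality shows that a function of small energy which is large on average over a
set $D$ is also large on most of a surrounding cube.

\begin{lemma}\label{lem:poincare}
Let $Q\subseteq\bbZ^d$ be a cube of side $\ell$ and $Q'$ the concentric cube of side $3\ell$.
Let $D\neq\emptyset$ be a set of points within $|\cdot|_\infty$-distance $\ell/2$ of $Q$. If
$\varphi\ge0$ satisfies $\langle\overline e_D,\varphi^2\rangle_{\bbZ^d}\ge\gamma$, then
\begin{equation}
\sum_{x\in Q}\big(\sqrt\gamma-\varphi(x)\big)_+^2
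\le\frac{c\,\ell^d}{\capa_{\bbZ^d}(D)}\,\cE_{Q'}(\varphi).
\end{equation}
\end{lemma}

\begin{proof}
For $s,t>0$ and $p,q\in\bbR$ one has $(s-t)(p^2/s-q^2/t)\le(p-q)^2$. Since $h_D=1$ on $D$, every
finitely supported $f$ thus satisfies
\begin{equation}\label{eq:hardy}
\langle e_D,f^2\rangle_{\bbZ^d}=\langle-\Delta_{\bbZ^d}h_D,f^2/h_D\rangle_{\bbZ^d}
=\cE_{\bbZ^d}(h_D,f^2/h_D)\le\cE_{\bbZ^d}(f).
\end{equation}
Let $m$ be the mean of $\varphi$ over $Q'$. The Poincar\'e inequality on a cube gives
\begin{equation}\label{eq:poincare}
\sum_{x\in Q'}(\varphi(x)-m)^2\le c\,\ell^2\,\cE_{Q'}(\varphi).
\end{equation}
Put $\chi(x)=1\wedge(2-2\,\mathrm{dist}_\infty(x,Q)/\ell)_+$. This function is $2/\ell$-Lipschitz,
equals $1$ on $D$, and vanishes on the inner boundary of $Q'$ and outside $Q'$. By
\eqref{eq:poincare}, $f=\chi\,(\varphi-m)$ has energy at most $c\,\cE_{Q'}(\varphi)$. The
triangle inequality in $L^2(\overline e_D)$ and \eqref{eq:hardy} now show that
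\[
\sqrt\gamma\le m+\langle\overline e_D,(\varphi-m)^2\rangle_{\bbZ^d}^{1/2}
\le\varphi(x)+|\varphi(x)-m|+\big(c\,\cE_{Q'}(\varphi)/\capa_{\bbZ^d}(D)\big)^{1/2}
\]
for every $x$. Subtract $\varphi(x)$, square the positive part and sum over $Q$. The claim
follows from \eqref{eq:poincare} and $\capa_{\bbZ^d}(D)\le c\,\ell^{d-2}$.
\end{proof}

\section{Entropic push under disconnection}\label{sec:push}

In this section we prove \eqref{eq:intro} and draw its consequences. We first define the
distance used in \cite{CN20}. For non-zero finite measures $\mu,\nu$ on $B_R$,
\begin{equation}\label{eq:dR}
d_R(\mu,\nu)=|\mu(B_R)-\nu(B_R)|
+\sup_\eta\Big\langle\frac\mu{\mu(B_R)}-\frac\nu{\nu(B_R)},\eta\Big\rangle,
\end{equation}
where $\eta$ runs over the $1$-Lipschitz functions on $B_R$. The distance is infinite if exactly
one of the measures vanishes, and zero if both do. Measures and densities on $\bbR^d$ are
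restricted to $B_R$, and functions on $B_R$ are extended by $0$.

\begin{theorem}\label{thm:main}
Let $R\ge M$. There is a constant $c_1(R,A)>0$ such that for all $u\in(0,\ou)$ and $\Delta>0$,
\begin{equation}\label{eq:main}
\begin{split}
\limsup_N\frac1{N^{d-2}}\log\bbP\big[&d_R(\scrL_{N,u},\scrM^u)\ge\Delta;\,\cD^u_N\big]\\
&\le-\frac1d(\sqrt{\ou}-\sqrt u)^2\,\capa(\mathring A)-c_1(R,A)\,(\Delta\wedge1)^2 .
\end{split}
\end{equation}
\end{theorem}

The bound remains true if the last term is multiplied by $\sqrt{u/\ou}<1$. This is the statement
of \cite[Theorem~4.1]{CN20}, including the asymptotics of the constant as $u\to0$. As in that
article, a conditional statement follows at once.

\begin{corollary}\label{cor:conditional}
Assume that $\capa(A)=\capa(\mathring A)$. Then, for $R\ge M$, $u\in(0,u_*)$ and $\Delta>0$,
\[
\limsup_N\frac1{N^{d-2}}\log\bbP\big[d_R(\scrL_{N,u},\scrM^u)\ge\Delta\,\big|\,\cD^u_N\big]
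\le-c_1(R,A)\,(\Delta\wedge1)^2,
\]
and $\scrM^u=(\sqrt u+(\sqrt{u_*}-\sqrt u)\,\sfh_A)^2$ almost everywhere.
\end{corollary}

\begin{proof}
Use $\ou=u_*=u_{**}$ and subtract \eqref{eq:lower} from \eqref{eq:main}. Moreover,
\eqref{eq:dirichlet} applied to $f=\sfh_A$ and $b=1$ gives $\sfh_A=\sfh_{\mathring A}$ almost
everywhere.
\end{proof}

\noindent\emph{Outline of the proof.} Step~1 reduces the theorem to a deviation of
$\scrL_{N,u}$ against one test function. In Step~2 we record one high box in each mesoscopic
cell that has one, condition on this information, and apply Section~\ref{sec:energy}. This
produces a function $\varphi_N$ of controlled energy, which is essentially at least
$\sqrt\gamma$ on these cells. In Step~3 we raise $\varphi_N$ on the open cluster of $A_N$ and
show that the resulting jumps are negligible. Step~4 passes to the continuum and applies the
Dirichlet principle.

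\step{Step 1. Reduction to one test function}
We deduce the theorem from the following proposition. Its case $\eta=0$, $\delta=0$ is
\eqref{eq:upper}.

\begin{prop}\label{prop:linear}
For $R>0$ there is $c_2(R)>0$ such that for all $u\in(0,\ou)$, $\delta\in[0,1]$ and continuous
$\eta:B_R\to[-1,1]$,
\begin{equation}\label{eq:linear}
\begin{split}
\limsup_N\frac1{N^{d-2}}\log\bbP\big[&\langle\scrL_{N,u}-\scrM^u,\eta\rangle\ge\delta;\,
\cD^u_N\big]\\
&\le-\frac1d(\sqrt{\ou}-\sqrt u)^2\,\capa(\mathring A)-c_2(R)\,\delta^2 .
\end{split}
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Proposition~\ref{prop:linear}]
We may assume that $\Delta\le1$. Let $\mu$ and $\nu$ be the restrictions of $\scrL_{N,u}$ and
$\scrM^u$ to $B_R$. Since $\scrM^u=\ou$ on $\mathring A$, we have
$\nu(B_R)\ge m:=\ou\,|\mathring A|$. Set
\[
r=1+\sqrt d\,R,\qquad\delta=\frac{m\,\Delta}{2(m+1+r)} .
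\]
The $1$-Lipschitz functions on $B_R$ that vanish at $0$ are bounded by $r$, and by the
Arzel\`a--Ascoli theorem they contain a finite $\Delta/4$-net for the supremum norm. Let $\cF$
consist of this net and the constant $1$. Suppose that
$|\langle\mu-\nu,\eta\rangle|<\delta$ for all $\eta\in\cF$. Then $\mu\ne0$, because $\delta<m$,
and the identity
\[
\frac\mu{\mu(B_R)}-\frac\nu{\nu(B_R)}
=\frac{\mu-\nu}{\nu(B_R)}+\frac{\nu(B_R)-\mu(B_R)}{\nu(B_R)}\,\frac\mu{\mu(B_R)}
\]
shows that $d_R(\mu,\nu)<\delta+\delta(1+r)/m+\Delta/2=\Delta$. The event in \eqref{eq:main} is
therefore covered by the finitely many events in \eqref{eq:linear} with test functions
$\pm\eta/r$, $\eta\in\cF$, and threshold $\delta/r$. A union bound gives \eqref{eq:main} with
$c_1=c_2(R)\,\big(m/(2r(m+1+r))\big)^2$.
\end{proof}

The remaining steps prove Proposition~\ref{prop:linear}. Let $\cA_N$ be the event in
\eqref{eq:linear}, and let $\Lambda<\infty$ be such that
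\begin{equation}\label{eq:assume}
\bbP[\cA_N]\ge e^{-\Lambda N^{d-2}}\quad\text{for infinitely many $N$.}
\end{equation}
We have to show that
$\Lambda\ge\frac1d(\sqrt{\ou}-\sqrt u)^2\capa(\mathring A)+c_2(R)\delta^2$. From now on $N$ is
large and satisfies \eqref{eq:assume}, and $o(\cdot)$ refers to $N\to\infty$ with all other
parameters fixed.

\step{Step 2. Coarse graining and the conditioned profile}
Fix $a\in(\sqrt u,\sqrt{\ou})$, then $\alpha>\beta>\gamma$ in $(a^2,\ou)$, and then $K$ as in
Proposition~\ref{prop:bad}. With $n=\lceil M\rceil N$, define the scales
\begin{equation}
L_0=\lfloor n^{1/(d-1)}\rfloor,\qquad L_1=L_0\big\lceil L_0^{-1}N^{2/d}\log N\big\rceil .
\end{equation}
Since $d\ge3$, we have $\frac1{d-1}<\frac2d<1$. Hence $L_0=o(L_1)$, $L_1=o(N)$, and
\begin{equation}\label{eq:scales}
(N/L_1)^d\log N=o(N^{d-2}),\qquad L_1^{d-1}=o(NL_0^{d-2}).
\end{equation}
For the last relation, note that $L_1^{d-1}\sim N^{2-2/d}(\log N)^{d-1}$, whereas $NL_0^{d-2}$ is
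of order $N^{2-1/(d-1)}$. We call \emph{cells} the cubes $x+[0,L_1)^d$, $x\in L_1\bbZ^d$. Each
cell is a union of boxes.

Among the high boxes that intersect $[-3n,3n]^d$, select the lexicographically first one in each
cell that contains such a box, and let $\Sigma$ be the random collection so obtained. There are
$O((N/L_1)^d)$ relevant cells and at most $N^d$ possibilities in each, so by \eqref{eq:scales}
$\Sigma$ takes at most $\exp\{o(N^{d-2})\}$ values. Let $\cB_N$ be the event in
Proposition~\ref{prop:bad}. By that proposition and \eqref{eq:assume}, there is a deterministic
collection $\Sigma_N$ such that
\begin{equation}
E_N=(\cA_N\setminus\cB_N)\cap\{\Sigma=\Sigma_N\}
\quad\text{satisfies}\quad\bbP[E_N]\ge e^{-(\Lambda+o(1))N^{d-2}}.
\end{equation}
We define $\varphi_N(x)=\bbE[L_{x,u}\,|\,E_N]^{1/2}$. By Lemma~\ref{lem:energy}, $\varphi_N$
tends to $\sqrt u$ at infinity and
\begin{equation}\label{eq:energyN}
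\cE_{\bbZ^d}(\varphi_N)\le(\Lambda+o(1))\,N^{d-2}.
\end{equation}
Taking conditional expectations of the linear inequalities which hold on $E_N$, we find that
\begin{gather}
\frac1{N^d}\sum_{x\in\bbZ^d}\eta(x/N)\,\varphi_N(x)^2\ge\langle\scrM^u,\eta\rangle+\delta,
\label{eq:devN}\\
\langle\overline e_{D_z},\varphi_N^2\rangle_{\bbZ^d}\ge\gamma
\quad\text{for all }C_z\in\Sigma_N .\label{eq:highN}
\end{gather}
Let $H_N$ be the union of the cells that contain a box of $\Sigma_N$. By \eqref{eq:highN},
Lemma~\ref{lem:poincare} applies to each such cell $Q$, with $D=D_z$ and $\ell=L_1$. An edge lies
in at most $3^d$ of the cubes $Q'$, and $(a-t)_+\le(\sqrt\gamma-t)_+^2/(\sqrt\gamma-a)$ for all
$t$. Summing over the cells and using \eqref{eq:energyN} and \eqref{eq:scales}, we obtain
\begin{equation}\label{eq:deficit}
\sum_{x\in H_N}\big(a-\varphi_N(x)\big)_+
\le\frac c{\sqrt\gamma-a}\,\frac{L_1^d}{L_0^{d-2}}\,\cE_{\bbZ^d}(\varphi_N)=o(L_1N^{d-1}).
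\end{equation}

\step{Step 3. Filling the inside of the interface}
The rest of the proof is deterministic. Pick any one configuration in $E_N$. The words open,
high and bad now refer to this configuration. Let $U_N$ be the union of the boxes contained in
$A_N$ and of all boxes that can be reached from one of them by a path consisting entirely of open
boxes. Because $\cD^u_N$ occurs, \eqref{eq:paths} shows that each box of $U_N$ intersects
$[-MN,MN]^d$, so $U_N\subseteq[-2n,2n]^d$. By construction,
\begin{equation}\label{eq:boundary}
\text{if exactly one of two neighboring boxes lies in $U_N$, then one of the two is high or bad.}
\end{equation}
We raise $\varphi_N$ to the level $a$ on $U_N$, and keep track of what is added:
\begin{equation}
w_N=(a-\varphi_N)_+\,1_{U_N},\qquad F_N=(\varphi_N+w_N,\,w_N):\bbZ^d\to\bbR^2 .
\end{equation}

\begin{lemma}\label{lem:filling}
For $1\le i\le d$ there is a function $r_{i,N}\ge0$ on $\bbZ^d$ with
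$\sum_xr_{i,N}(x)=o(L_1N^{d-1})$ such that
\begin{equation}\label{eq:filling}
|F_N(x+L_1\bfe_i)-F_N(x)|\le|\varphi_N(x+L_1\bfe_i)-\varphi_N(x)|+r_{i,N}(x),
\qquad x\in\bbZ^d .
\end{equation}
\end{lemma}

\begin{proof}
We have $F_N=\Phi_1\circ\varphi_N$ on $U_N$ and $F_N=\Phi_0\circ\varphi_N$ off $U_N$, where
\[
\Phi_1(t)=\big(t\vee a,\,(a-t)_+\big),\qquad\Phi_0(t)=(t,0).
\]
Both curves have unit speed, so they are $1$-Lipschitz, and
$|\Phi_1(t)-\Phi_0(t)|=\sqrt2\,(a-t)_+$. Write $x'=x+L_1\bfe_i$. If $x$ and $x'$ are both in
$U_N$ or both outside, \eqref{eq:filling} holds with $r_{i,N}(x)=0$. Otherwise we may switch from
one curve to the other at either endpoint, so \eqref{eq:filling} holds with
\[
r_{i,N}(x)=\sqrt2\,\min\big\{(a-\varphi_N(x))_+,\,(a-\varphi_N(x'))_+\big\}\le\sqrt2\,a .
\]
In this second case the lattice segment from $x$ to $x'$ lies in $[-3n,3n]^d$, and by
\eqref{eq:boundary} it meets a box which is high or bad.

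Suppose that it meets a high box. Since $\Sigma=\Sigma_N$, the cell of that box is contained in
$H_N$. The segment meets only the cells of $x$ and $x'$, so $x$ or $x'$ belongs to $H_N$. These
$x$ contribute at most $2\sqrt2\sum_{y\in H_N}(a-\varphi_N(y))_+$ to the sum of $r_{i,N}$, which
is $o(L_1N^{d-1})$ by \eqref{eq:deficit}.

For the remaining $x$ the segment meets a bad box. A given box meets at most $2L_1L_0^{d-1}$
segments, and $\cB_N$ does not occur. These $x$ thus contribute at most
\[
\sqrt2\,a\cdot2L_1L_0^{d-1}\cdot\rho(L_0)\,n^{d-2}\le2\sqrt2\,a\,\rho(L_0)\,L_1n^{d-1}
=o(L_1N^{d-1}).\qedhere
\]
\end{proof}

\step{Step 4. Scaling limit and the Dirichlet principle}
For a function $f$ on $\bbZ^d$, let $\widehat f(y)=f(\lfloor Ny\rfloor)$, $y\in\bbR^d$, with
integer parts taken coordinatewise. Let $\widetilde\varphi_N$ be the multilinear interpolation of
the values $\varphi_N(x)$ at the points $x/N$. It tends to $\sqrt u$ at infinity, and
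\[
\cE(\widetilde\varphi_N)\le cN^{2-d}\cE_{\bbZ^d}(\varphi_N),\qquad
\|\widetilde\varphi_N-\widehat\varphi_N\|_{L^2}^2\le cN^{-d}\cE_{\bbZ^d}(\varphi_N).
\]
The functions $\widehat w_N$ take values in $[0,a]$ and vanish outside a fixed compact set. By
\eqref{eq:energyN} and Rellich's theorem, we can thus pass to a subsequence along which
\[
\widehat\varphi_N\to\varphi\ \text{ in }L^2_{\mathrm{loc}},\qquad
\widehat w_N\to w\ \text{ weakly in }L^2,
\]
where $\varphi-\sqrt u\in D^1$ and $w$ is bounded with compact support. On any compact subset of
$\mathring A$ we have $\widehat\varphi_N+\widehat w_N\ge a$ for large $N$, since $U_N$ contains
all boxes inside $A_N$ and $L_0=o(N)$. Together with \eqref{eq:devN}, this gives
\begin{equation}\label{eq:limit}
\varphi+w\ge a\ \text{ a.e.\ on }\mathring A,\qquad
\langle\varphi^2-\scrM^u,\eta\rangle\ge\delta .
\end{equation}

We now bound the energy of $F=(\varphi+w,w)$. Put $s=L_1/N$, which tends to $0$, and
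$\partial_i^sf=(f(\cdot+s\bfe_i)-f)/s$. By \eqref{eq:filling} we can write
$\partial_i^s\widehat F_N=Y_{i,N}+Z_{i,N}$, with
$|Y_{i,N}|\le|\partial_i^s\widehat\varphi_N|$ and $|Z_{i,N}|\le\widehat r_{i,N}/s$.
Lemma~\ref{lem:filling} shows that
\[
\|Z_{i,N}\|_{L^1}\le\frac1{L_1N^{d-1}}\sum_xr_{i,N}(x)\longrightarrow0,
\]
while the Cauchy--Schwarz inequality along segments and \eqref{eq:energyN} give
\[
\frac12\sum_{i=1}^d\|Y_{i,N}\|_{L^2}^2
\le\frac{N^{2-d}}{2L_1^2}\sum_{i=1}^d\sum_x\big(\varphi_N(x+L_1\bfe_i)-\varphi_N(x)\big)^2
\le d\,N^{2-d}\cE_{\bbZ^d}(\varphi_N)\le d\Lambda+o(1).
\]
Moving the difference quotient onto a smooth compactly supported test function, one sees that
$\partial_i^s\widehat F_N\to\partial_iF$ in the sense of distributions. Hence
$Y_{i,N}\to\partial_iF$ in the same sense, and the weak lower semicontinuity of the $L^2$-norm
yields
\begin{equation}\label{eq:key}
\cE(\varphi+w)+\cE(w)\le d\Lambda .
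\end{equation}

In particular $w\in D^1$. By \eqref{eq:limit}, we may apply \eqref{eq:dirichlet} to
$\varphi+w-\sqrt u$ with $b=a-\sqrt u$. Writing
$f_a=\varphi-\sqrt u-(a-\sqrt u)\,\sfh_{\mathring A}$, we obtain from \eqref{eq:key} that
\begin{equation}\label{eq:stability}
\begin{split}
d\Lambda&\ge(a-\sqrt u)^2\capa(\mathring A)+\cE(f_a+w)+\cE(w)\\
&\ge(a-\sqrt u)^2\capa(\mathring A)+\tfrac12\,\cE(f_a).
\end{split}
\end{equation}
It remains to bound the last term from below. Let
$f=\varphi-\sqrt{\scrM^u}=f_a-(\sqrt{\ou}-a)\,\sfh_{\mathring A}\in D^1$ and
$\theta=\|f\|_{L^2(B_R)}$. Since $\scrM^u\le\ou$ and $|\eta|\le1$, the second part of
\eqref{eq:limit} gives $\delta\le\theta\,\big(\theta+2(\ou|B_R|)^{1/2}\big)$. As $\delta\le1$,
it follows that $\theta\ge\delta/\big(1+2(\ou|B_R|)^{1/2}\big)$, and then
$\cE(f)^{1/2}\ge c(R)\,\delta$ by \eqref{eq:sobolev}. The triangle inequality turns
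\eqref{eq:stability} into
\[
d\Lambda\ge(a-\sqrt u)^2\capa(\mathring A)
+\tfrac12\Big(c(R)\,\delta-(\sqrt{\ou}-a)\,\capa(\mathring A)^{1/2}\Big)_+^2 .
\]
This holds for every $a\in(\sqrt u,\sqrt{\ou})$. Letting $a\uparrow\sqrt{\ou}$ proves
Proposition~\ref{prop:linear} with $c_2(R)=c(R)^2/(2d)$, and with it
Theorem~\ref{thm:main}.\hfill$\square$

\medskip

We close with the simple random walk. Let
$\scrL_N=N^{-d}\int_0^\infty\delta_{X_t/N}\,\De t$ be its occupation-time profile, let $\cD_N$ be
the event that every path from $A_N$ to $S_N$ meets its range, and let
$\scrM^0=\ou\,\sfh_{\mathring A}^2$. The coupling in the proof below is the one used in
\cite[Corollary~6.4]{Szn17}. It becomes applicable here because $c_2(R)$ does not depend on $u$.

\begin{corollary}\label{cor:walk}
For $R\ge M$ and $\Delta>0$,
\begin{equation}\label{eq:walk}
\limsup_N\frac1{N^{d-2}}\log P_0\big[d_R(\scrL_N,\scrM^0)\ge\Delta;\,\cD_N\big]
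\le-\frac{\ou}d\,\capa(\mathring A)-c_1(R,A)\,(\Delta\wedge1)^2 .
\end{equation}
If $\capa(A)=\capa(\mathring A)$, then
$\lim_NE_0[d_R(\scrL_N,u_*\sfh_A^2)\wedge1\,|\,\cD_N]=0$.
\end{corollary}

\begin{proof}
For $u\in(0,\ou)$, let $J$ be the event that exactly one trajectory with label at most $u$ visits
the origin. Its probability is positive and does not depend on $N$. Given $J$, the part of this
trajectory from its first visit to the origin has law $P_0$, and it is independent of the earlier
part and of the other trajectories. Taking it as our walk, we have $\cD_N\subseteq\cD^u_N$ and
$\scrL_{N,u}=\scrL_N+\scrL'_N$, with $\scrL'_N\ge0$ independent of the walk. By \eqref{eq:cov},
$\scrL_{N,u}(B_R)\to u|B_R|$ in probability, so
$\bbP[\scrL'_N(B_R)\le2u|B_R|\,|\,J]\ge\frac12$ for large $N$. Moreover
$|\scrM^u-\scrM^0|\le2\sqrt{u\ou}$. With $\epsilon_u=2(u+\sqrt{u\ou})|B_R|$, we find for
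$\delta\in(0,1]$, continuous $\eta:B_R\to[-1,1]$ and large $N$ that
\[
\tfrac12\,\bbP[J]\,P_0\big[\langle\scrL_N-\scrM^0,\eta\rangle\ge\delta;\,\cD_N\big]
\le\bbP\big[\langle\scrL_{N,u}-\scrM^u,\eta\rangle\ge\delta-\epsilon_u;\,\cD^u_N\big].
\]
Apply Proposition~\ref{prop:linear} to the right-hand side and then let $u\to0$. This proves
\eqref{eq:linear} for the walk, with $u=0$, and the argument of Step~1 gives \eqref{eq:walk}.
The last claim follows as in Corollary~\ref{cor:conditional}, with \eqref{eq:lower} replaced by
Li's lower bound $\liminf_NN^{2-d}\log P_0[\cD_N]\ge-\frac1d\,u_{**}\,\capa(A)$, see
\cite{Li17} and, for this form, \cite[Theorem~1]{Li26}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Amb89} L.~Ambrosio.
A compactness theorem for a new class of functions of bounded variation.
\emph{Boll. Un. Mat. Ital. B (7)}, 3:857--881, 1989.

\bibitem{CMN26} A.~Chiarini, S.~Muirhead, and M.~Nitzschner.
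Minimal surfaces and disconnection in strongly correlated percolation models.
Preprint, arXiv:2612.04062, 2026.

\bibitem{CN20b} A.~Chiarini and M.~Nitzschner.
Entropic repulsion for the Gaussian free field conditioned on disconnection by level-sets.
\emph{Probab. Theory Related Fields}, 177:525--575, 2020.

\bibitem{CN20} A.~Chiarini and M.~Nitzschner.
Entropic repulsion for the occupation-time field of random interlacements conditioned on
disconnection. \emph{Ann. Probab.}, 48:1317--1351, 2020. arXiv:1901.08578.

\bibitem{Csi84} I.~Csisz\'ar.
Sanov property, generalized $I$-projection and a conditional limit theorem.
\emph{Ann. Probab.}, 12:768--793, 1984.

\bibitem{DCL89} E.~De~Giorgi, M.~Carriero, and A.~Leaci.
Existence theorem for a minimum problem with free discontinuity set.
\emph{Arch. Rational Mech. Anal.}, 108:195--218, 1989.

\bibitem{DV75} M.~D. Donsker and S.~R.~S. Varadhan.
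Asymptotic evaluation of certain Markov process expectations for large time, I.
\emph{Comm. Pure Appl. Math.}, 28:1--47, 1975.

\bibitem{DRS14} A.~Drewitz, B.~R\'ath, and A.~Sapozhnikov.
\emph{An Introduction to Random Interlacements}. Springer, 2014.

\bibitem{DGRST} H.~Duminil-Copin, S.~Goswami, P.-F. Rodriguez, F.~Severo, and A.~Teixeira.
Phase transition for the vacant set of random walk and random interlacements.
arXiv:2308.07919, 2023.

\bibitem{FOT} M.~Fukushima, Y.~Oshima, and M.~Takeda.
\emph{Dirichlet Forms and Symmetric Markov Processes}. De Gruyter, second edition, 2011.

\bibitem{Law91} G.~F. Lawler.
\emph{Intersections of Random Walks}. Birkh\"auser, 1991.

\bibitem{Li17} X.~Li.
A lower bound for disconnection by simple random walk.
\emph{Ann. Probab.}, 45:879--931, 2017.

\bibitem{Li26} X.~Li.
A short proof of the lower bound for disconnection by simple random walk.
Preprint, arXiv:2612.08989, 2026.

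\bibitem{LS14} X.~Li and A.-S. Sznitman.
A lower bound for disconnection by random interlacements.
\emph{Electron. J. Probab.}, 19(17):1--26, 2014.

\bibitem{LS15} X.~Li and A.-S. Sznitman.
Large deviations for occupation time profiles of random interlacements.
\emph{Probab. Theory Related Fields}, 161:309--350, 2015.

\bibitem{LL01} E.~H. Lieb and M.~Loss.
\emph{Analysis}. American Mathematical Society, second edition, 2001.

\bibitem{NS20} M.~Nitzschner and A.-S. Sznitman.
Solidification of porous interfaces and disconnection.
\emph{J. Eur. Math. Soc.}, 22:2629--2672, 2020.

\bibitem{Szn10} A.-S. Sznitman.
Vacant set of random interlacements and percolation.
\emph{Ann. of Math.}, 171:2039--2087, 2010.

\bibitem{Szn12} A.-S. Sznitman.
Random interlacements and the Gaussian free field.
\emph{Ann. Probab.}, 40:2400--2438, 2012.

\bibitem{Szn17} A.-S. Sznitman.
Disconnection, random walks, and random interlacements.
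\emph{Probab. Theory Related Fields}, 167:1--44, 2017. arXiv:1412.3960.

\bibitem{Szn21} A.-S. Sznitman.
Excess deviations for points disconnected by random interlacements.
\emph{Probab. Math. Phys.}, 2:563--611, 2021. arXiv:2009.00601.

\bibitem{Szn23} A.-S. Sznitman.
On the cost of the bubble set for random interlacements.
\emph{Invent. Math.}, 233:903--950, 2023. arXiv:2105.12110.

\end{thebibliography}
\end{document}
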